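\documentclass[11pt,DIV=15]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\val}{val}
\newcommand{\HomInd}{\textup{\textsc{HomInd}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}

\title{A Treewidth Dichotomy for Homomorphism Indistinguishability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph class $\cF$, the problem $\HomInd(\cF)$ asks whether two given graphs receive equally many homomorphisms from each member of $\cF$. Seppelt (2024) placed it in coRP whenever $\cF$ is recognisable and has bounded treewidth.

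We extend this meta theorem to a dichotomy for all recognisable classes: $\HomInd(\cF)$ is in coRP if and only if $\cF$ has bounded treewidth. Here we assume the randomised Exponential Time Hypothesis (rETH) and, as is necessary, that graph isomorphism is not in coRP. The hardness direction holds for arbitrary graph classes.

We also show that the running time $n^{O(t)}$ of the meta theorem is almost optimal for every single class. Under rETH, each class of treewidth $t$ requires time $n^{t^{1-o(1)}}$.
\end{abstract}

\section{Introduction}

By a theorem of Lov\'asz~\cite{Lovasz}, the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$ determine a graph $G$ up to isomorphism. Restricting $F$ to a class $\cF$ yields a relaxation of isomorphism: $G$ and $H$ are \emph{homomorphism indistinguishable} over $\cF$, written $G\equiv_\cF H$, if $\hom(F,G)=\hom(F,H)$ for all $F\in\cF$. Each fixed class thus gives rise to a decision problem.

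\begin{center}
\fbox{\parbox{.9\linewidth}{$\HomInd(\cF)$\\
\textsc{Input:} Graphs $G$ and $H$ on at most $n$ vertices.\\
\textsc{Question:} Does $G\equiv_\cF H$ hold?}}
\end{center}

Its complexity is not monotone in $\cF$. For the graphs of treewidth at most $k$, it is solved by the $k$-dimensional Weisfeiler--Leman algorithm~\cite{CFI,Dvorak}. For planar graphs it is undecidable~\cite{MR}, and for cliques it is $\mathsf{C}_=\mathsf{P}$-complete~\cite{BCGR}. For the class of all graphs, it is the graph isomorphism problem GI.

The general source of tractable cases is the following meta theorem. The \emph{treewidth} of a class is the supremum of the treewidths of its members. Recognisable classes include all classes definable in counting monadic second-order logic $\mathsf{CMSO}_2$~\cite{Courcelle}.

\begin{theorem}[{Seppelt \cite[Theorem~1.1, Lemma~4.2 and Section~6]{Seppelt}}]\label{thm:seppelt}
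If $\cF$ is recognisable and has treewidth $1\le t<\infty$, then $\HomInd(\cF)$ is in \textup{coRP}. The running time is $n^{O(t)}$, up to a factor depending on $\cF$.
\end{theorem}

This leaves open whether some class of unbounded treewidth is tractable, and whether particular classes of treewidth $t$ admit much faster algorithms. We answer both questions. Our first result turns Theorem~\ref{thm:seppelt} into a characterisation.

\begin{theorem}\label{thm:main}
Assume \textup{rETH} and $\mathrm{GI}\notin\mathrm{coRP}$. For every recognisable graph class $\cF$,
\[
\HomInd(\cF)\in\mathrm{coRP}\iff \cF\text{ has bounded treewidth}.
\]
The forward implication holds for every graph class.
\end{theorem}

No closure property of $\cF$ is required, and $\cF$ need not be recursively enumerable. The assumption on GI cannot be dropped, since the class of all graphs is recognisable. Our second result determines the optimal exponent in Theorem~\ref{thm:seppelt} for each class, up to a factor $t^{o(1)}$.

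\begin{theorem}\label{thm:exponent}
Assume \textup{rETH}. There is a constant $C$ such that, for every graph class $\cF$ of finite treewidth $t\ge C$, no bounded-error randomised algorithm decides $\HomInd(\cF)$ in time $O(n^\kappa)$, where
\[
\kappa=t\big/2^{C\sqrt{\log t}\,\log\log t}.
\]
\end{theorem}

For many classes, rETH is not needed in Theorem~\ref{thm:main}, because of the following unconditional result.

\begin{theorem}\label{thm:gi}
Let $\cF$ be a graph class of unbounded treewidth which is closed under taking induced subgraphs or has bounded chromatic number. Then $\HomInd(\cF)$ is \textup{GI}-hard under polynomial-time many-one reductions.
\end{theorem}

Since there is no monotonicity, hardness for one class is not inherited by its subclasses or superclasses. We therefore design reductions whose two outcomes are far apart. In one outcome, a single member of $\cF$ distinguishes the output graphs, and we use nothing about this member except that its treewidth is large. In the other, the output graphs are so similar that the remaining members of $\cF$ are irrelevant.

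For Theorem~\ref{thm:gi}, the output graphs in the second outcome are isomorphic. The key is to write $\hom(F,G)-\hom(F,H)$ as a sum of squares, so that the contribution of a grid minor of $F$ cannot be cancelled. This approach fails for classes such as a very sparse set of cliques, where all members of sufficient treewidth may have too large a chromatic number to map into a graph of polynomial size. We treat these classes with the reduction behind Theorem~\ref{thm:exponent}. It encodes a formula by a tensor product of lossless expanders and then applies a Cai--F\"urer--Immerman construction.

\paragraph{Earlier work.}
\v{C}ern\'y and Seppelt~\cite{CS} showed that derandomising Theorem~\ref{thm:seppelt} would derandomise polynomial identity testing. Curticapean, Neuen, Nikabadi, Seppelt and Young~\cite{CNNSY} gave a randomised exponential-time algorithm for $\mathsf{CMSO}_1$-definable classes of bounded cliquewidth. Hardness beyond bounded treewidth was known for individual classes, among them planar graphs~\cite{MR}, cliques~\cite{BCGR} and cographs~\cite{CNNSY}. Closest to Theorem~\ref{thm:gi} is Maehara's proof of GI-hardness for the class of subcubic graphs~\cite{Maehara}.

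Closest to Theorem~\ref{thm:exponent} are the $n^{\Omega(t)}$ lower bounds for the class of \emph{all} graphs of treewidth at most $t$. These were proved under ETH~\cite{OAI1} and, for deterministic algorithms, unconditionally~\cite{OAI2}. For that class their exponent is better than ours. Theorems~\ref{thm:main} and~\ref{thm:exponent} are analogues of the theorems of Grohe~\cite{Grohe} and Marx~\cite{Marx} on deciding the existence of homomorphisms.

\section{Preliminaries}

Graphs are finite and simple unless loops are explicitly allowed. Logarithms are to base $2$. We write $G+H$ for the disjoint union and $G\times H$ for the categorical product. Then $\hom(F,G\times H)=\hom(F,G)\hom(F,H)$, and $\hom(F,G+H)=\hom(F,G)+\hom(F,H)$ if $F$ is connected. The class of $r$-colourable members of $\cF$ is denoted by $\cF^{[r]}$. Recognisability is defined as in~\cite{Seppelt} and is used only through Theorem~\ref{thm:seppelt}.

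\subsection{Graphs of Large Treewidth}

We use three known consequences of large treewidth.

\begin{fact}\label{fact:tw}
There is a constant $c_0\in\mathbb{N}$ such that the following hold for every graph $F$ of treewidth $t\ge c_0$.
\begin{enumerate}
\item If $t\ge c_0n^{10}$, then the $n\times n$ grid is a minor of $F$ \textup{\cite{CT}}.
\item $F$ has a topological minor with $t^{O(1)}$ vertices and treewidth at least $t/(\log t)^{O(1)}$ \textup{\cite{CC}}.
\item There are a set $Z\subseteq V(F)$ of size $\Theta(t)$ and, for each $(z,z')\in Z^2$, a probability distribution on $z$--$z'$ paths with the following property. If one path is drawn for each pair, then every vertex lies on $O(t\log t)$ of them in expectation \textup{\cite[Section~3.1]{Marx}, \cite{FHL}}.
\end{enumerate}
\end{fact}

\subsection{Exponential Time and Probabilistically Checkable Proofs}

The \emph{size} of a 3-CNF formula is its number of variables plus its number of clauses. By the Sparsification Lemma~\cite{IPZ}, rETH is equivalent to the following statement: for some $\delta>0$, no bounded-error randomised algorithm decides satisfiability of 3-CNF formulas of size $N$ in time $O(2^{\delta N})$.

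\begin{fact}[{Guruswami, Lin, Ren, Sun and Wu \cite[Section~4]{GLRSW}}]\label{fact:pcp}
Let $k$ be sufficiently large, and let $N$ be sufficiently large in terms of $k$. Satisfiability of 3-CNF formulas of size $N$ has a non-adaptive constant-query PCP verifier with perfect completeness and soundness $1/2$. It tosses $\log k+O(\sqrt{\log k}\log\log k)$ coins, its alphabet has size $\exp(N2^{O(\sqrt{\log k})}/k)$, and its running time is polynomial in $N$ and the alphabet size.
\end{fact}

\subsection{Lossless Expanders}

For a map $\pi$ defined on a finite set $S$, let $\loss(\pi,S)\coloneqq|S|-|\pi(S)|$. The next fact is the case $h=2$ of \cite[Theorem~3.3]{GUV}.

\begin{fact}[Guruswami, Umans and Vadhan]\label{fact:guv}
Let $q$ be a power of two and $k,s\ge1$. Let $P$ be the space of polynomials of degree less than $k$ over $\FF_q$, and let $E$ be an irreducible polynomial of degree $k$. For $y\in\FF_q$, define the $\FF_2$-linear map
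\[
\pi_y\colon P\to\FF_q^s,\qquad f\mapsto\bigl((f^{2^i}\bmod E)(y)\bigr)_{0\le i<s}.
\]
Then $\sum_{y}|\pi_y(S)|\ge(q-(k-1)s)|S|$ for every $S\subseteq P$ with $|S|\le2^s$.
\end{fact}

\section{Graph Isomorphism Hardness}\label{sec:gi}

We show that one homomorphism count, from any graph with a large grid minor, suffices to test isomorphism. Propagating values along the rows and columns of a grid minor is a standard device, cf.~\cite{Grohe}.

\begin{lemma}\label{lem:gi}
Given graphs $X$ and $Y$ on $[n]$ and an integer $r\ge1$, one can compute, in time polynomial in $n$ and $r$, graphs $G$ and $H$ with the following properties.
\begin{enumerate}
\item If $X\cong Y$, then $G\cong H$.
\item If $X\not\cong Y$, then $\hom(F,G)>\hom(F,H)$ for every $r$-colourable graph $F$ with an $n\times n$ grid minor.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z\in\{X,Y\}$, we define a vertex-coloured graph $T(Z)$ with loops. For $(i,j)\in[n]^2$, its vertices of colour $(i,j)$ are the tuples $(i,j,a,b)\in[n]^4$ such that
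\[
a=b\iff i=j\qquad\text{and}\qquad ab\in E(Z)\iff ij\in E(X).
\]
Two tuples $(i,j,a,b)$ and $(i',j',a',b')$, possibly equal, are adjacent if $i=i'$ implies $a=a'$ and $j=j'$ implies $b=b'$. One further vertex has colour $\bot$ and is adjacent to all vertices, including itself.

Let $T(Z,Z')$ be the subgraph of $T(Z)\times T(Z')$ induced by the pairs of equally coloured vertices. Forgetting the colours, put
\[
G\coloneqq\bigl(T(X,X)+T(Y,Y)\bigr)\times K_r,\qquad
H\coloneqq\bigl(T(X,Y)+T(Y,X)\bigr)\times K_r.
\]
These graphs are simple because $K_r$ has no loops. An isomorphism $X\to Y$, applied to the entries $a$ and $b$, gives a colour-preserving isomorphism $T(X)\to T(Y)$. This proves the first property.

Let $F$ be connected. For a map $\gamma\colon V(F)\to[n]^2\cup\{\bot\}$, let $N_\gamma(Z)$ be the number of homomorphisms $F\to T(Z)$ that send each vertex $u$ to a vertex of colour $\gamma(u)$. Then $\hom(F,T(Z,Z'))=\sum_\gamma N_\gamma(Z)N_\gamma(Z')$, and therefore
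\begin{equation}\label{eq:squares}
\hom(F,G)-\hom(F,H)=\hom(F,K_r)\sum_\gamma\bigl(N_\gamma(X)-N_\gamma(Y)\bigr)^2.
\end{equation}

Suppose that $F$ has an $n\times n$ grid minor. Let $\gamma$ map the branch set of the grid vertex $(i,j)$ to $(i,j)$, and all other vertices to $\bot$. A homomorphism counted by $N_\gamma(Z)$ is constant on every branch set. By the edges between branch sets, its value on branch set $(i,j)$ has the form $(i,j,a_i,b_j)$. The diagonal gives $a_i=b_i$, and the remaining conditions say that $i\mapsto a_i$ is an isomorphism $X\to Z$. Conversely, every such isomorphism yields such a homomorphism. If $X\not\cong Y$, then $N_\gamma(X)>0=N_\gamma(Y)$, so \eqref{eq:squares} is positive when $F$ is $r$-colourable.

Finally, let $F$ be any graph as in the second property. Each component $F'$ satisfies
\[
\hom(F',G)\ge\hom(F',H)\ge\hom(F',K_r)>0,
\]
by \eqref{eq:squares} and the loop at $\bot$. The first inequality is strict for a component containing the grid minor. Multiplying over all components gives the claim.
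\end{proof}

\begin{corollary}\label{cor:gi}
If $\cF^{[r]}$ has unbounded treewidth for some $r$, then $\HomInd(\cF)$ is \textup{GI}-hard under polynomial-time many-one reductions.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:tw}, every grid is a minor of a member of $\cF^{[r]}$. Hence the graphs in Lemma~\ref{lem:gi} satisfy $G\equiv_\cF H$ if and only if $X\cong Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gi}]
Corollary~\ref{cor:gi} covers bounded chromatic number. Suppose that $\cF$ is closed under taking induced subgraphs. Deleting a vertex lowers the treewidth by at most one. Thus, for every $n$, some member of $\cF$ has treewidth exactly $c_0n^{10}$. It has an $n\times n$ grid minor and is $r$-colourable for $r\coloneqq c_0n^{10}+1$. Apply Lemma~\ref{lem:gi} with this $r$.
\end{proof}

\section{From Label Systems to Homomorphism Counts}\label{sec:cfi}

Our second reduction passes through constraint systems of the following kind. On complete graphs, they correspond to the choice systems of~\cite{OAI1}.

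\begin{definition}
A \emph{label system} $\Lambda$ on a graph $B$ consists of finite sets $D_v$ for $v\in V(B)$, finite sets $L_e$ for $e\in E(B)$, and maps $\lambda_{v,e}\colon D_v\to L_e$ for $v\in e$. A \emph{solution} is a choice of $a_v\in D_v$ for all $v$ such that $\lambda_{u,e}(a_u)=\lambda_{v,e}(a_v)$ for every edge $e=uv$.

A \emph{selection} $S$ is a family of subsets $S_v\subseteq D_v$. Its size is $|S|\coloneqq\sum_v|S_v|$. Its \emph{boundary} $\partial S$ is the set of pairs $(e,\ell)$ with $\ell\in L_e$ for which
\[
\bigl|\{(v,a)\mid v\in e,\ a\in S_v,\ \lambda_{v,e}(a)=\ell\}\bigr|\text{ is odd}.
\]
The system is \emph{$(\Gamma,\varepsilon)$-expanding} if $|\partial S|\ge\varepsilon|S|$ for every selection with $|S|\le\Gamma$.
\end{definition}

A solution is a selection of size $|V(B)|$ with empty boundary. For $\Gamma\ge|V(B)|$, expansion is thus a strong form of unsolvability.

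A \emph{routing} of $B$ in a graph $F_0$ consists of a map $h\colon V(B)\to V(F_0)$ and, for each edge $e=uv$ of $B$, a path $P_e$ from $h(u)$ to $h(v)$ in $F_0$, possibly of length zero. Its \emph{congestion} is the largest number of these paths through one vertex. The next theorem turns a routed label system into a pair of graphs.

\begin{theorem}\label{thm:cfi}
Let $B$ be a non-empty graph without isolated vertices, routed in $F_0$ with congestion $c$. Let $\Lambda$ be a label system on $B$ whose sets have at most $A\ge1$ elements. In time polynomial in $|V(F_0)|(2A)^{3c}$, one can compute graphs $G_0$ and $G_1$, both admitting a homomorphism to $F_0$, with the following properties.
\begin{enumerate}
\item If $\Lambda$ has a solution, then $\hom(F_0,G_0)>\hom(F_0,G_1)$.
\item If $\Lambda$ is $(\Gamma,\varepsilon)$-expanding, where $\Gamma\ge2$ and $\varepsilon\Gamma\ge2c(t+1)$, then $\hom(F,G_0)=\hom(F,G_1)$ for every graph $F$ with $\tw F\le t$.
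\end{enumerate}
\end{theorem}

The graphs are of Cai--F\"urer--Immerman type~\cite{CFI}, as in the reductions of \cite[Section~9.2]{Seppelt} and~\cite{OAI1}. We count homomorphisms into them by linear algebra, following Roberson~\cite{Roberson}. The second property is proved by the width argument of Ben-Sasson and Wigderson~\cite{BW}.

\begin{proof}
For $z\in V(F_0)$, let $V_z\coloneqq h^{-1}(z)$ and $E_z\coloneqq\{e\in E(B)\mid z\in V(P_e)\}$. All edges incident with $V_z$ belong to $E_z$. Hence $|E_z|\le c$ and $|V_z|\le2c$.

The vertices of an auxiliary graph $G_*$ are the triples $(z,a,\ell)$ with $z\in V(F_0)$, $a\in\prod_{v\in V_z}D_v$ and $\ell\in\prod_{e\in E_z}L_e$ such that $\ell_e=\lambda_{v,e}(a_v)$ for all $v\in V_z$ and $e\ni v$. Two triples $(z,a,\ell)$ and $(z',a',\ell')$ are adjacent if $zz'\in E(F_0)$ and $\ell,\ell'$ agree on $E_z\cap E_{z'}$.

Fix $v_0\in V(B)$. For $i\in\{0,1\}$, the vertices of $G_i$ are the tuples $(z,a,\ell,\xi)$ with $(z,a,\ell)\in V(G_*)$ and $\xi\in\FF_2^{E_z}$ such that
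\[
\sum_{e\ni v}\xi_e=i\cdot[v=v_0]\qquad\text{for all }v\in V_z.
\]
Two tuples are adjacent if their triples are adjacent in $G_*$ and their last entries agree on $E_z\cap E_{z'}$. The projections $G_i\to G_*\to F_0$ are homomorphisms, and $G_i$ has at most $|V(F_0)|(2A)^{3c}$ vertices.

Let $\varphi\colon F\to G_*$ be a homomorphism, and write $\varphi(u)=(z(u),a(u),\ell(u))$. For $e\in E(B)$, let $F_e$ be the subgraph of $F$ induced by the vertices $u$ with $e\in E_{z(u)}$. Introduce a variable $\xi_{e,C}$ for each component $C$ of $F_e$, and let $C(e,u)$ be the component containing $u$. The lifts of $\varphi$ to $G_i$ correspond bijectively to the solutions over $\FF_2$ of
\begin{equation}\label{eq:lift}
\sum_{e\ni v}\xi_{e,C(e,u)}=i\cdot[v=v_0]\qquad\text{for all }u\in V(F),\ v\in V_{z(u)}.
\end{equation}
For $i=0$ the system is homogeneous. For $i=1$ it has either equally many solutions or none. So $\hom(F,G_0)\ge\hom(F,G_1)$, and the inequality is strict if and only if \eqref{eq:lift} with $i=1$ is unsolvable for some $\varphi$.

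A solution of $\Lambda$ defines a homomorphism $\varphi\colon F_0\to G_*$ with $z(u)=u$ for all $u$. Each $(F_0)_e$ is connected, as it is spanned by $P_e$. Thus \eqref{eq:lift} has one variable per edge of $B$ and one equation per vertex of $B$. For $i=1$, these equations sum to $0=1$. This proves the first property.

For the second property, let $\tw F\le t$ and suppose that \eqref{eq:lift} with $i=1$ is unsolvable for some $\varphi$. Then some set $I$ of equations $(u,v)$ sums to $0=1$. For $J\subseteq I$, let $X(J)$ be the set of variables that occur in an odd number of equations of $J$. Let $S(J)$ be the selection that contains $a\in D_v$ if an odd number of equations $(u,v)\in J$ satisfy $a(u)_v=a$.

The label $\ell(u)_e$ is constant on each component $C$ of $F_e$; call it the label of $\xi_{e,C}$. A pair $(e,\ell)$ lies in $\partial S(J)$ exactly if $X(J)$ contains an odd number of variables $\xi_{e,C}$ with label $\ell$. Therefore
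\begin{equation}\label{eq:boundary}
|\partial S(J)|\le|X(J)|.
\end{equation}
In particular, $\partial S(I)$ is empty. Since $|S(I)_{v_0}|$ is odd, expansion forces $|S(I)|>\Gamma$.

Take a rooted tree decomposition of $F$ of width at most $t$. By duplicating bags, we may assume that each node has at most two children and that each $(u,v)\in I$ is assigned its own leaf, whose bag contains $u$. For a node $s$, let $J_s$ be the set of equations assigned to the subtree rooted at $s$. A variable $\xi_{e,C}\in X(J_s)$ occurs both in $J_s$ and in $I\setminus J_s$. As $C$ is connected, it meets the bag of $s$. Each vertex of $F$ lies in $C$ for at most $c$ variables $\xi_{e,C}$, so $|X(J_s)|\le c(t+1)$.

Choose a lowest node $s$ with $|S(J_s)|>\Gamma/2$. It is not a leaf, and $S(J_s)$ is the symmetric difference of the selections at its children. Hence $|S(J_s)|\le\Gamma$. Expansion gives $|\partial S(J_s)|>\varepsilon\Gamma/2\ge c(t+1)$, which contradicts~\eqref{eq:boundary}.
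\end{proof}

Routings are supplied by a variant of Marx's embedding theorem~\cite{Marx}. We need a bound that does not depend on the number of vertices of $F_0$.

\begin{lemma}\label{lem:routing}
Let $F_0$ have sufficiently large treewidth $t$. Every graph $B$ of maximum degree $\Delta\ge1$ has a routing in $F_0$ of congestion
\[
O\bigl(\Delta\,|V(B)|\,(\log t)^{O(1)}/t+\Delta\log(\Delta t)\bigr).
\]
\end{lemma}

\begin{proof}
Subdividing edges does not increase congestion. It thus suffices to route $B$ in the topological minor $F'$ given by Fact~\ref{fact:tw}(2). Apply Fact~\ref{fact:tw}(3) to $F'$. Choose the vertices $h(v)\in Z$ independently and uniformly, and then draw the paths $P_e$ independently from the given distributions. Each path contains a fixed vertex with probability at most $p\coloneqq(\log t)^{O(1)}/t$.

Partition $E(B)$ into at most $2\Delta$ matchings. The paths belonging to one matching are independent. Apply the Chernoff bound, and take a union bound over the matchings and the $t^{O(1)}$ vertices of $F'$. With positive probability, every matching sends $O(p|V(B)|+\log(\Delta t))$ paths through every vertex.
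\end{proof}

\section{Expanding Label Systems}\label{sec:expanding}

Throughout this section, $d$ is a sufficiently large fixed integer, and
\[
q\coloneqq2^d,\qquad \Omega\coloneqq[q]^d,\qquad m\coloneqq|\Omega|=2^{d^2},\qquad\eta\coloneqq d^{-10}.
\]
Furthermore, $\Phi$ is a 3-CNF formula whose size $N$ is sufficiently large in terms of $d$. We call a quantity \emph{admissible} if it is at most $2^{Nd^{O(d)}/m}$, where the implied constant is absolute. Our aim is the following reduction.

\begin{theorem}\label{thm:expanding}
There is a non-empty graph $B_d$ without isolated vertices, with at most $2m$ vertices and maximum degree at most $2q^2$, such that the following holds. Given $\Phi$, one can compute in admissible time a label system on $B_d$ with sets of admissible size. It has a solution if $\Phi$ is satisfiable, and it is $(m^3,1/m)$-expanding otherwise.
\end{theorem}

Finding a small non-empty selection with empty boundary is an instance of the minimum distance problem for linear codes, whose parametrised inapproximability is studied in~\cite{BBE,HLLO}. In addition to a gap, we need a sparse graph $B_d$ and a lower bound on the size of boundaries.

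\subsection{Constraints along Lines}

Two points of $\Omega$ are \emph{collinear} if they differ in at most one coordinate. A \emph{line instance} consists of a finite $\FF_2$-vector space $\Sigma$ and a relation $R_{x,y}\subseteq\Sigma^2$ for every pair of collinear points, including the pairs with $x=y$. A map $\alpha\colon U\to\Sigma$ with $U\subseteq\Omega$ is \emph{consistent} if $(\alpha(x),\alpha(y))\in R_{x,y}$ for all collinear $x,y\in U$.

\begin{lemma}\label{lem:lines}
Given $\Phi$, one can compute in admissible time a line instance with admissible $|\Sigma|$ such that the following hold.
\begin{enumerate}
\item If $\Phi$ is satisfiable, then there is a consistent map on $\Omega$.
\item Otherwise, every consistent map $U\to\Sigma$ satisfies $|\Omega\setminus U|\ge m/d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:pcp} with $k\coloneqq\lfloor m/d^{c_1d}\rfloor$ for a large absolute constant $c_1$. Listing all outcomes of the coins gives at most $m/d^d$ constraints of constant arity over an alphabet of admissible size.

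We apply two standard transformations. First, we make the constraints binary by adding, for each constraint, a variable that holds a satisfying assignment of it. Second, we bound the number of occurrences of each variable by an absolute constant $\Delta_0$, using expander replacement \cite[Lemma~4.1]{Dinur}. Both preserve satisfiability. Both lose only constant factors in the number of constraints, in the logarithm of the alphabet size, and in the fraction of constraints that must be violated.

Now take as many disjoint copies as fit into $m$ variables, and add unconstrained variables to reach exactly $m$. We obtain a system with variable set $\Omega$ which is satisfiable if $\Phi$ is. Otherwise, every assignment violates at least $\gamma m$ constraints, for an absolute constant $\gamma>0$.

Partition the constraints into at most $2\Delta_0$ groups so that constraints in the same group share no variable. For each group, consider the permutation of $\Omega$ that swaps the variables of each of its constraints. Every permutation of $\Omega$ is a product of $2d-1$ permutations which map each point to a collinear point. This is the rearrangeability of Bene\v{s} networks~\cite{Benes}, and follows by induction on $d$ from K\H{o}nig's edge-colouring theorem. Following the factors, we obtain for each constraint a sequence of $2d$ points that leads from one of its variables to the other and in which consecutive points are collinear. Each point lies on at most $4\Delta_0d$ of these sequences.

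Let $I(x)$ consist of $x$ and the variables of all constraints whose sequence visits $x$. Then $|I(x)|=O(d)$. Choose $\Sigma$ of admissible size and, for every $x$, an injective encoding in $\Sigma$ of the assignments to $I(x)$. The relation $R_{x,y}$ contains the pairs that encode assignments to $I(x)$ and $I(y)$ which agree on $I(x)\cap I(y)$ and satisfy all constraints within their respective domains.

A satisfying assignment gives a consistent map on $\Omega$. Conversely, given a consistent map $\alpha$ on $U$, assign to each variable $x\in U$ its value under $\alpha(x)$, and assign the other variables arbitrarily. This satisfies every constraint whose sequence stays in $U$. If $\Phi$ is unsatisfiable, then $4\Delta_0d\,|\Omega\setminus U|\ge\gamma m$, which implies the claim for large $d$.
\end{proof}

\subsection{Linear Maps with Few Collisions}

Two selected values with the same label cancel in the boundary. We therefore need labels that rarely collide on any small set of values. To allow tensor products, this must remain true when the labelling map is applied to many vectors in parallel.

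\begin{lemma}\label{lem:maps}
There are $b=d^{O(1)}$ and linear maps $\mu_y\colon\FF_2^q\to\FF_2^b$ for $y\in[q]$ with the following properties.
\begin{enumerate}
\item The first coordinate of $\mu_y(w)$ is $w_y$.
\item For every finite $\FF_2$-vector space $W$ and every $S\subseteq\FF_2^q\otimes W$ with $|S|\le m^3$,
\[
\EE_{y\in[q]}\loss(\mu_y\otimes\mathrm{id}_W,S)\le\eta|S|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $[q]$ with $\FF_q$. Put $s\coloneqq3d^2$, $K\coloneqq d^{15}$, $k\coloneqq\lceil q/K\rceil$ and $\theta\coloneqq s/K$. By Fact~\ref{fact:guv}, we have $\EE_y\loss(\pi_y,S)\le\theta|S|$ for all $S\subseteq P$ with $|S|\le2^s=m^3$.

Let $\pi_y$ act coordinatewise on $P^j$, for any $j$. We claim that every non-empty $S\subseteq P^j$ with $|S|\le2^s$ satisfies
\begin{equation}\label{eq:parallel}
\EE_y\loss(\pi_y,S)\le2\theta|S|\log|S|.
\end{equation}
We use induction on $|S|$, the case $|S|=1$ being trivial. Choose a coordinate that is not constant on $S$. Let $a_1,\dots,a_p$ be its values and $S_1,\dots,S_p$ the corresponding parts of $S$, ordered so that $|S_1|\ge\dots\ge|S_p|$. Call $i$ \emph{hidden} for $y$ if $\pi_y(a_i)=\pi_y(a_{i'})$ for some $i'<i$. Parts whose indices are not hidden have disjoint images, so
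\[
\loss(\pi_y,S)\le\sum_i\loss(\pi_y,S_i)+\sum_{i\text{ hidden}}|S_i|.
\]
The index $1$ is never hidden. For $l\ge2$, the number of hidden indices $i\le l$ equals $\loss(\pi_y,\{a_1,\dots,a_l\})$, and its expectation is at most $\theta l\le2\theta(l-1)$. Since the $|S_i|$ are non-increasing, summation by parts bounds the expectation of the last sum by $2\theta\sum_{i\ge2}|S_i|$. The induction hypothesis now gives
\[
\EE_y\loss(\pi_y,S)\le2\theta\Bigl(|S_1|\log|S_1|+\sum_{i\ge2}|S_i|\log(2|S_i|)\Bigr).
\]
As $2|S_i|\le|S|$ for $i\ge2$, this proves \eqref{eq:parallel}.

Since $kK\ge q$, there is an injective $\FF_2$-linear map $\iota\colon\FF_2^q\to P^K$. Define $\mu_y(w)\coloneqq(w_y,\pi_y(\iota(w)))$, so that $b=1+Kds$. After choosing a basis of $W$, the map $\iota\otimes\mathrm{id}_W$ embeds $S$ in a power of $P$. The additional coordinate $w_y$ cannot increase the loss. By \eqref{eq:parallel}, the expected loss is at most $2\theta s|S|=18d^{-11}|S|\le\eta|S|$.
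\end{proof}

\subsection{The Construction}

A \emph{cell} is a word $\sigma\in([q]\cup\{*\})^d$ with at most two stars. We identify it with the set of points of $\Omega$ that agree with it outside the stars, and write $|\sigma|$ for the number of these points. Cells with zero, one and two stars are points, \emph{lines} and \emph{planes}. Every point lies in at most $d^2$ cells.

The graph $B_d$ has the cells as vertices and an edge $\sigma\tau$ whenever $\sigma\subsetneq\tau$. It has $q^d+dq^{d-1}+\binom d2q^{d-2}\le2m$ vertices, none of them isolated, and maximum degree at most $2q^2$.

Take the line instance from Lemma~\ref{lem:lines}. We encode its assignments by a tensor product code, cf.~\cite{BS}. For a cell $\sigma$, and also for $\sigma=\Omega=(*,\dots,*)$, let
\[
W_\sigma\coloneqq U_1\otimes\dots\otimes U_d\otimes\Sigma,\qquad\text{where }
U_i\coloneqq\begin{cases}\FF_2^q&\text{if }\sigma_i=*,\\ \FF_2^b&\text{otherwise.}\end{cases}
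\]
For $\sigma\subseteq\tau$ and $f\in W_\tau$, the \emph{restriction} $f|_\sigma\in W_\sigma$ is obtained by applying $\mu_{\sigma_i}$ to every factor $i$ with $\tau_i=*\ne\sigma_i$. Maps on different factors commute, so $(f|_\sigma)|_\rho=f|_\rho$ for $\rho\subseteq\sigma\subseteq\tau$.

For a point $x$, let $\val\colon W_x\to\Sigma$ take the first coordinate in each of the first $d$ factors. The elements of $W_\Omega$ are the maps $\alpha\colon\Omega\to\Sigma$, and Lemma~\ref{lem:maps}(1) gives $\val(\alpha|_x)=\alpha(x)$.

The label system $\Lambda$ has the sets
\[
D_\sigma\coloneqq\{f\in W_\sigma\mid\text{the map }x\mapsto\val(f|_x)\text{ on }\sigma\text{ is consistent}\}.
\]
For an edge $e=\sigma\tau$ with $\sigma\subsetneq\tau$, we put $L_e\coloneqq W_\sigma$ and let both label maps be restriction to $\sigma$.

We have $\dim W_\sigma\le q^2b^d\dim\Sigma=d^{O(d)}\dim\Sigma$ for every cell. Thus all sets have admissible size, and $\Lambda$ can be computed in admissible time. If $\alpha$ is a consistent map on $\Omega$, then $(\alpha|_\sigma)_\sigma$ is a solution of $\Lambda$.

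\subsection{Expansion}

Fix a selection $S$ with $|S|\le m^3$ and $|\partial S|<|S|/m$. We shall extract from it a consistent map on most of $\Omega$. We first show that almost all selected values extend uniquely to the surrounding cells, so that $S$ resembles a covering space. We then follow one of its sheets. This view of lists as near-coverings appears in~\cite{DM,GK}, and the second step is a cone argument in the sense of Gromov~\cite{Gromov}.

For a point $x$ and $a\in W_x$, call $(x,a)$ \emph{good} if
\begin{enumerate}
\item for every cell $\tau\ni x$, including $\tau=x$, exactly one $f_\tau\in S_\tau$ satisfies $f_\tau|_x=a$, and
\item $f_\tau|_\sigma=f_\sigma$ for all cells with $x\in\sigma\subseteq\tau$.
\end{enumerate}
Let $w(x)$ be the number of pairs $(\tau,f)$ such that $x\in\tau$, $f\in S_\tau$, and $(x,f|_x)$ is not good. Let $M\coloneqq\sum_{x\in\Omega}|S_x|$.

\begin{lemma}\label{lem:good}
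We have $M>0$ and $\sum_xw(x)\le8d^{-6}M$.
\end{lemma}

\begin{proof}
For $\sigma\subsetneq\tau$, let $\partial(\sigma,\tau)$ be the set of $g\in W_\sigma$ with $(\sigma\tau,g)\in\partial S$. For $x\in\tau$, let $\loss(x,\tau)$ be the loss of the map $f\mapsto f|_x$ on $S_\tau$. Put $T\coloneqq\sum_\tau|\tau|\,|S_\tau|$, where the sum ranges over all cells. Then $T\ge|S|>0$.

Restriction from $\tau$ to a point is a composition of at most two maps of the kind in Lemma~\ref{lem:maps}(2). Losses add under composition, so $\sum_{x\in\tau}\loss(x,\tau)\le2\eta|\tau|\,|S_\tau|$. Using also $q/m\le\eta$, we obtain
\begin{equation}\label{eq:errors}
\sum_\tau\sum_{x\in\tau}\loss(x,\tau)\le2\eta T\qquad\text{and}\qquad q\,|\partial S|\le\eta T.
\end{equation}

Let $\tau\ni x$ be a line or plane. At most $2\loss(x,\tau)$ elements of $S_\tau$ share their restriction to $x$ with another element. The remaining ones restrict injectively into $S_x\cup\partial(x,\tau)$. Hence
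\[
|S_\tau|\le|S_x|+|\partial(x,\tau)|+2\loss(x,\tau).
\]
Summing over all incident pairs, and including the terms with $\tau=x$, gives $T\le d^2M+5\eta T$. Thus $T\le2d^2M$, and in particular $M>0$.

Let $Q_x$ be the set of $a\in W_x$ for which one of the following holds:
\begin{itemize}
\item for some cell $\tau\ni x$, two distinct elements of $S_\tau$ restrict to $a$;
\item $a=g|_x$ for some $g\in\partial(\sigma,\tau)$ with $x\in\sigma\subsetneq\tau$.
\end{itemize}
In the second case $\sigma$ has at most $q$ points. So \eqref{eq:errors} yields $\sum_x|Q_x|\le3\eta T$.

Suppose that $a\notin Q_x$ is the restriction of a selected element of some cell containing $x$. We show that $(x,a)$ is good. Each $S_\tau$ with $\tau\ni x$ has at most one element restricting to $a$. For a line or plane $\tau$, such an element exists if and only if $a\in S_x$, because $a\notin\partial(x,\tau)$. It follows that $a\in S_x$ and that the first condition holds. For $x\in\sigma\subsetneq\tau$, the element $g\coloneqq f_\tau|_\sigma$ has exactly one preimage in $S_\tau$ and is not in $\partial(\sigma,\tau)$. Hence $g\in S_\sigma$, and $g=f_\sigma$ by uniqueness.

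At most $|Q_x|+\loss(x,\tau)$ elements of $S_\tau$ restrict into $Q_x$. Therefore
\[
\sum_xw(x)\le3d^2\eta T+2\eta T\le4d^2\eta T\le8d^4\eta M=8d^{-6}M.\qedhere
\]
\end{proof}

Let $p\in\Omega$ and $a\in S_p$. We try to transport $a$ to a point $x$, changing one coordinate at a time. For $0\le j\le d$, put
\[
x^j\coloneqq(x_1,\dots,x_j,p_{j+1},\dots,p_d).
\]
For $j\ge1$, let $\sigma^j$ be the line in direction $j$ through $x^{j-1}$; it contains $x^j$. Start with $a^0\coloneqq a$. As long as $(x^{j-1},a^{j-1})$ is good, let $g^j$ be the unique element of $S_{\sigma^j}$ that restricts to $a^{j-1}$ at $x^{j-1}$, and put $a^j\coloneqq g^j|_{x^j}$. We say that $(p,a)$ \emph{reaches} $x$ if all pairs $(x^0,a^0),\dots,(x^d,a^d)$ are good. In that case we define $\alpha_{p,a}(x)\coloneqq\val(a^d)$.

\begin{lemma}\label{lem:reach}
Some pair $(p,a)$ with $a\in S_p$ fails to reach fewer than $m/d^2$ points.
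\end{lemma}

\begin{proof}
Fix $p$, $x$ and $j$, and consider those $a\in S_p$ for which $(x^j,a^j)$ is the first pair that is not good. We claim that there are at most $w(x^j)$ of them. For $j=0$, each such pair $(p,a)$ is counted by $w(p)$. For $j\ge1$, the pair $(\sigma^j,g^j)$ is counted by $w(x^j)$, and it determines $a$. Indeed, $g^j$ determines $a^{j-1}$, which determines $g^{j-1}$ because $(x^{j-1},a^{j-1})$ is good, and so on down to $a^0$.

If $p$ and $x$ are independent and uniform, then every $x^j$ is uniform. By Lemma~\ref{lem:good},
\[
\sum_{p\in\Omega}\sum_{a\in S_p}\Pr_x[(p,a)\text{ does not reach }x]\le(d+1)\sum_{y\in\Omega}w(y)\le8(d+1)d^{-6}M<M/d^2.
\]
The sum on the left has $M>0$ terms, so one of them is less than $1/d^2$.
\end{proof}

\begin{lemma}\label{lem:consistent}
The map $\alpha_{p,a}$ is consistent on the set of points reached by $(p,a)$.
\end{lemma}

\begin{proof}
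Let $x$ and $y$ be reached points that agree outside coordinate $i$. Write $(x^j,a^j)$ and $(y^j,\bar a^j)$ for the pairs in the two transports. All of them are good. For $j\ge i$, let $\rho^j$ be the line in direction $i$ that contains $x^j$ and $y^j$. We show by induction on $j$ that some element of $S_{\rho^j}$ restricts to $a^j$ at $x^j$ and to $\bar a^j$ at $y^j$.

The two transports coincide up to index $i-1$. In step $i$ they therefore use the same element of $S_{\rho^i}$, which settles $j=i$.

For $j>i$, let $\tau$ be the plane through $x^{j-1}$ with stars in positions $i$ and $j$. It contains $\rho^{j-1}$ and $\rho^j$. Let $f$ be the unique element of $S_\tau$ with $f|_{x^{j-1}}=a^{j-1}$. Since $(x^{j-1},a^{j-1})$ is good, $f|_{\rho^{j-1}}$ is the element given by the induction hypothesis. Thus $f|_{y^{j-1}}=\bar a^{j-1}$. Both pairs of index $j-1$ are good, so the elements used in step $j$ of the two transports are restrictions of $f$. Hence $f|_{x^j}=a^j$ and $f|_{y^j}=\bar a^j$. Finally, $f|_{\rho^j}\in S_{\rho^j}$ because $(x^j,a^j)$ is good. This completes the induction.

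For $j=d$, the inclusion $S_{\rho^d}\subseteq D_{\rho^d}$ gives $(\val(a^d),\val(\bar a^d))\in R_{x,y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expanding}]
We have already bounded the size of $\Lambda$ and the time to compute it. If $\Phi$ is satisfiable, then Lemma~\ref{lem:lines} gives a consistent map on $\Omega$, and hence a solution of $\Lambda$. If $\Lambda$ is not $(m^3,1/m)$-expanding, then a selection $S$ as above exists. Lemmas~\ref{lem:reach} and~\ref{lem:consistent} then give a consistent map that misses fewer than $m/d^2$ points. By Lemma~\ref{lem:lines}, $\Phi$ is satisfiable.
\end{proof}

\section{Lower Bounds}

Write $\psi(t)\coloneqq2^{\sqrt{\log t}\,\log\log t}$. Sections~\ref{sec:cfi} and~\ref{sec:expanding} combine to the following unconditional reduction.

\begin{theorem}\label{thm:reduction}
There is a constant $C_1$ such that, for every fixed graph $F_0$ of treewidth $t\ge C_1$, the following holds. Given a 3-CNF formula $\Phi$ of size $N$, one can compute in deterministic time $O(2^{N\psi(t)^{C_1}/t})$ graphs $G_0$ and $G_1$, both admitting a homomorphism to $F_0$, such that:
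\begin{enumerate}
\item if $\Phi$ is satisfiable, then $\hom(F_0,G_0)\ne\hom(F_0,G_1)$;
\item otherwise, $\hom(F,G_0)=\hom(F,G_1)$ for every graph $F$ with $\tw F\le t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the notation of Section~\ref{sec:expanding} with $d\coloneqq\lceil\sqrt{\log t}\,\rceil$. Then $t\le m\le2^{2d}t$ and $d^{O(d)}=\psi(t)^{O(1)}$. By Lemma~\ref{lem:routing}, $B_d$ has a routing in $F_0$ of congestion $c=2^{O(d)}$. This routing does not depend on $\Phi$, so we may build it into the algorithm. By padding, we may assume that $N$ is sufficiently large.

Compute the label system from Theorem~\ref{thm:expanding}, and apply Theorem~\ref{thm:cfi} with $\Gamma=m^3$ and $\varepsilon=1/m$. For large $t$ we have $\varepsilon\Gamma=m^2\ge2c(t+1)$, so both assertions follow. The running time is polynomial in $|V(F_0)|\cdot2^{cNd^{O(d)}/m}$, which is within the stated bound.
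\end{proof}

\begin{corollary}\label{cor:eth}
Assume \textup{rETH}. There is a constant $C$ such that the following holds for every graph class $\cF$ and every $r$. If $\cF^{[r]}$ has finite treewidth $t\ge C$, then no bounded-error randomised algorithm decides $\HomInd(\cF)$ in time $O(n^{t/\psi(t)^C})$.
\end{corollary}

\begin{proof}
Choose $F_0\in\cF^{[r]}$ of treewidth $t$ and apply Theorem~\ref{thm:reduction}. The graphs $G_0$ and $G_1$ are $r$-colourable, so they receive no homomorphism from any member of $\cF\setminus\cF^{[r]}$. Hence $G_0\equiv_\cF G_1$ if and only if $\Phi$ is unsatisfiable.

For large $t$, an algorithm with exponent $t/\psi(t)^{C_1+1}\ge1$ would thus decide satisfiability in time $O(2^{N/\psi(t)})$. This contradicts rETH once $1/\psi(t)\le\delta$. Any sufficiently large $C\ge C_1+1$ is therefore as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
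A class of treewidth $t$ satisfies $\cF=\cF^{[t+1]}$. Apply Corollary~\ref{cor:eth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The backward implication is Seppelt's theorem. For the forward implication, let $\cF$ be any class of unbounded treewidth. If some $\cF^{[r]}$ has unbounded treewidth, then $\HomInd(\cF)$ is GI-hard by Corollary~\ref{cor:gi}, and hence not in coRP.

Otherwise, the treewidths $t_r$ of the classes $\cF^{[r]}$ are all finite. They tend to infinity, since $\cF$ is the increasing union of these classes. Then $t_r/\psi(t_r)^C$ tends to infinity as well, and Corollary~\ref{cor:eth} excludes every polynomial running time.
\end{proof}

\section{Conclusion}

Under the assumptions of Theorem~\ref{thm:main}, Seppelt's algorithm covers all tractable recognisable classes, and its exponent is optimal for each of them up to a factor $t^{o(1)}$. All our reductions are deterministic. The lower bounds therefore also hold for deterministic algorithms under ETH and $\mathrm{GI}\notin\mathrm{P}$.

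We do not know whether the factor $t^{o(1)}$ can be removed. Both Fact~\ref{fact:pcp} and our tensor product lose $\psi(t)^{O(1)}$, whereas Marx's bound for the existence of homomorphisms loses only $\log t$.

\begin{question}
Under \textup{rETH}, does $\HomInd(\cF)$ require time $n^{\Omega(t/\log t)}$, or even $n^{\Omega(t)}$, for every class $\cF$ of treewidth $t$?
\end{question}

\end{document}
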